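\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage{microtype}
\usepackage{lmodern}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Qut}{\mathrm{Qut}}
\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}

\title[Quantum Symmetries of Abelian Cayley Graphs]{Undecidability of Quantum Symmetries of Abelian Cayley Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that no algorithm decides whether a Cayley graph of $(\mathbb{Z}/p\mathbb{Z})^n$ has quantum symmetry, whether its anyonic quantum symmetry group is finite, or whether two such graphs are quantum isomorphic. This holds for every fixed prime $p$. It also holds, with $p$ varying, for one fixed value of $n$. In both settings, the $\Cs$-algebra of every finitely presented group embeds in that of the quantum automorphism group of such a graph. The proof uses branched covers of cube complexes and a planar curvature argument. The reduction to bounded rank rests on a Dehn filling result, which we prove in an appendix.
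\end{abstract}

\maketitle

\section{Introduction}

The quantum automorphism group $\Qut(X)$ of a finite graph $X$, defined by Banica \cite{Ban}, is the largest quantum subgroup of Wang's quantum permutation group \cite{Wan} that preserves the adjacency matrix. The graph has \emph{quantum symmetry} if the algebra $\mathrm{C}(\Qut(X))$ is noncommutative. Many of the known computations concern Cayley graphs of abelian groups, where the Fourier transform diagonalizes the adjacency matrix. Banica, Bichon and Chenevier \cite{BBC} proved that a circulant graph of prime order $p$ has no quantum symmetry once $p$ is large compared with its group of multipliers; see \cite{Mar} for recent progress on these graphs. Gromada \cite{Gro} developed a general procedure for arbitrary finite abelian groups and applied it to halved cubes, folded cubes and Hamming graphs.

Abelian Cayley graphs are also the natural setting for anyonic quantum symmetry. Anshu, Bhattacharjee, Rahaman and Roy \cite{ABRR} attached a braided compact quantum group to each circulant graph and computed it for several families. Habbestad and Neshveyev \cite{HN} showed that the anyonic quantum permutation group of \cite{ABRR} is a transmutation of the ordinary one. Accordingly, for a Cayley graph $X$ of a finite abelian group equipped with a bicharacter, we call the transmutation of $\Qut(X)$ the \emph{anyonic quantum symmetry group} of $X$.

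One would like to determine these quantum groups for all abelian Cayley graphs. For arbitrary graphs this cannot be done. Slofstra's embedding theorem \cite{Slo} implies that quantum isomorphism is undecidable \cite{AMR}. Building on \cite{RS,DRS}, van Dobben de Bruyn and Slofstra \cite{DS} recently proved that quantum symmetry is undecidable too. Their graphs, however, contain a separate gadget for each equation of a linear system. In an abelian Cayley graph every constraint is repeated at every vertex, and the translations that repeat it commute. Our main result is that the problem is undecidable even so. We write $\F=\mathbb{Z}/p\mathbb{Z}$.

\begin{theorem}\label{thm:undecidable}
There is an integer $r$ with the following property. Let $\mathcal{X}$ be one of these classes of graphs:
\begin{itemize}
\item the Cayley graphs of the groups $\F^n$, where $p$ is any fixed prime and $n$ varies;
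\item the Cayley graphs of the groups $\F^r$, where the prime $p$ varies.
\end{itemize}
Then, for graphs $X,X'$ in $\mathcal{X}$, each of the following is undecidable:
\begin{enumerate}
\item whether $X$ has quantum symmetry;
\item whether $\Qut(X)$, or the anyonic quantum symmetry group of $X$, is finite;
\item whether $\Qut(X)$ is coamenable;
\item whether $X$ and $X'$ are quantum isomorphic.
\end{enumerate}
\end{theorem}

The second class is the $r$-dimensional analogue of the class studied in \cite{BBC}. For $p=2$, the first class consists of the cubelike graphs. Assertions (1)--(3) come from the following theorem of Adian--Rabin type.

\begin{theorem}\label{thm:AR}
There is an algorithm which takes a finite presentation of a group $G$, a word $w$ in its generators and a prime $p$, and returns a connected Cayley graph $X$ of some $\F^n$ such that:
\begin{enumerate}
\item if $w=1$ in $G$, then $X$ has no quantum symmetry;
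\item if $w\neq1$ in $G$, then $\Cs(G)$ embeds in $\mathrm{C}(\Qut(X))$;
\item if $p$ is at least a computable bound $p_0(G,w)$, then $n=r$.
\end{enumerate}
\end{theorem}

The same construction produces quantum symmetries that no matrix model detects.

\begin{theorem}\label{thm:invisible}
For every prime $p$ there is a Cayley graph $X$ of some $\F^n$ that has quantum symmetry, although every finite dimensional representation of $\mathrm{C}(\Qut(X))$ has commutative image. For all large $p$ one can take $n=r$.
\end{theorem}

The constant $r$ given by the proof is large, and we have not tried to optimize it. Our results say nothing about cyclic groups or groups of small rank.

The article is arranged as follows. Section~\ref{sec:systems} introduces commutation systems, in which two finite abelian groups are required to commute only partially. Section~\ref{sec:graphs} realizes each such system by an uncoloured Cayley graph. Section~\ref{sec:cubes} uses cube complexes to replace the entries of a projectively flat connection by locally commuting elements of order $p$. In Section~\ref{sec:word} we use this to make one commutator depend on the word problem (Proposition~\ref{prop:conditional}), and then to make the whole system depend on that commutator (Proposition~\ref{prop:collapse}). The theorems above are proved in Section~\ref{sec:applications}. Appendix~\ref{app} is needed only for the statements about bounded rank.

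We close the Introduction by crediting the ideas that we borrow. Puncturing a cube complex so that a prescribed fundamental group appears as a vertex stabilizer is Leary's construction \cite{Lea}, which generalizes that of Bestvina and Brady \cite{BB}. The link between linear systems, $2$-complexes and cohomology classes is developed in \cite{OR,COS}. Using an HNN extension to turn the word problem into a question about a central element follows \cite{Slo}. The curvature count in Section~\ref{sec:word} is a weight test in the sense of \cite{BP}; small cancellation was applied to linear systems in \cite{SZ}. The appendix relies on a theorem of Clay, Mangahas and Margalit \cite{CMM}.

\subsection*{Notations}
Throughout, $p$ is a prime and $\omega=e^{2\pi i/p}$. Vector spaces are finite dimensional over $\F$, and chains and cochains have coefficients in $\F$ unless stated otherwise. Cayley graphs are simple and undirected, and $\Cs(G)$ is the full group $\Cs$-algebra. A \emph{magic unitary} is a square matrix of projections in a nonzero unital $\Cs$-algebra whose rows and columns sum to $1$. A \emph{quantum isomorphism} between graphs with adjacency matrices $M,M'$ is a magic unitary $P$ with $MP=PM'$, as in \cite{LMR}. The algebra $\mathrm{C}(\Qut(X))$ is generated by the universal quantum isomorphism from $X$ to itself.

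\section{Commutation systems - definitions and examples}\label{sec:systems}

In this section we introduce the intermediate object between groups and graphs.

\begin{definition}
A \emph{commutation system} is a triple $\cR=(A,B,R)$, where $A$ and $B$ are vector spaces and $R\subseteq A\times B$. We put
\[
\Lambda(\cR)=(A*B)/\langle\langle\,[a,b]:(a,b)\in R\,\rangle\rangle,
\]
and we let $\Gamma(\cR)$ be the normal closure of $A$ in $\Lambda(\cR)$. A \emph{solution} of $\cR$ in a group $H$ is a family of homomorphisms $\alpha_x:A\to H$, $x\in B$, such that
\[
\alpha_{x+b}(a)=\alpha_x(a)\qquad\text{for all } x\in B,\ (a,b)\in R.
\]
It is \emph{constant} if $\alpha_x$ does not depend on $x$.
\end{definition}

\begin{example}
For $R=\emptyset$ we get $\Lambda(\cR)=A*B$, and the $\alpha_x$ are arbitrary. For $R=A\times B$ we get $\Lambda(\cR)=A\times B$, and every solution is constant. If $A=B$ and $R$ is the diagonal, then $\Lambda(\cR)$ is Sidki's weak commutativity group \cite{Sid}.
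\end{example}

\begin{remark}\label{rem:solutions}
The group $A*B$ is the semidirect product of $B$ with the free product of the conjugates $xAx^{-1}$, $x\in B$. Hence $\Lambda(\cR)=\Gamma(\cR)\rtimes B$, and $\alpha_x(a)=xax^{-1}$ is the universal solution: solutions in $H$ are the same as homomorphisms $\Gamma(\cR)\to H$.

A solution by unitaries on a Hilbert space $\mathcal{H}$ gives a representation of $\Lambda(\cR)$ on $\ell^2(B)\otimes\mathcal{H}$, in which $a\in A$ acts by $\bigoplus_x\alpha_x(a)$ and $B$ acts by translations. Its image is abelian if and only if the solution is constant.
\end{remark}

\section{Quantum symmetries of Cayley graphs}\label{sec:graphs}

In this section we pass from commutation systems to lists of subspaces, and from those to graphs. Let $P$ be a magic unitary indexed by a finite abelian group $W$. For a function $f$ on $W$, write $M_f=(f(g-h))_{g,h}$. We say that $P$ \emph{links} $f$ to $f'$ if $M_fP=PM_{f'}$. Subsets are identified with their indicator functions. The following lemma is standard.

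\begin{lemma}\label{lem:linked}
Let $P$ be as above.
\begin{enumerate}
\item It links $f$ to $f'$ if and only if $P_{gg'}P_{hh'}=0$ whenever $f(g-h)\neq f'(g'-h')$. Linked pairs are therefore closed under linear combinations, convolution, and composition with a function $\mathbb{C}\to\mathbb{C}$.
\item Suppose that it links a subgroup $W_1$ to a subgroup $W_1'$. If $\varphi$ is constant on the cosets of $W_1'$, then $g\mapsto\sum_{g'}\varphi(g')P_{gg'}$ is constant on the cosets of $W_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $(g,h')$-entry of $M_fP-PM_{f'}$ is
\[
\sum_{h,g'}\bigl(f(g-h)-f'(g'-h')\bigr)P_{gg'}P_{hh'}.
\]
Multiplying by $P_{gg'}$ on the left and by $P_{hh'}$ on the right isolates one term. This gives (1). For (2), we have $|W_1'|P\varphi=PM_{W_1'}\varphi=M_{W_1}P\varphi$.
\end{proof}

Let $d\geq6$ and $V=\F^{2d}$, and let $\cV=(V_i)$ be a finite list of subspaces of $V$ with $V_1=0$. For a set $I$ of indices, the corresponding \emph{atom} is the set of vectors that lie in $V_i$ exactly for $i\in I$. We call $\cV$ \emph{admissible} if it has at least $2^d$ nonempty atoms. Two lists are \emph{similar} if they have the same length and corresponding atoms have the same size. A magic unitary links $\cV$ to $\cV'$ if it links each $V_i$ to $V_i'$. It then links corresponding atoms, so the lists are similar.

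\begin{lemma}\label{lem:decolour}
From an admissible list $\cV$ one can compute a connected Cayley graph $X(\cV)$ of $V\times T$, where $T=\F^{6d+8}$, such that the following hold for similar lists $\cV$ and $\cV'$.
\begin{enumerate}
\item If $P^V$ links $\cV$ to $\cV'$, then $P^V\otimes1$ is a quantum isomorphism between $X(\cV)$ and $X(\cV')$.
\item Every quantum isomorphism $P$ between these graphs has the form
\[
P_{(v,t),(v',t')}=P^V_{vv'}P^T_{tt'},
\]
where $P^V$ links $\cV$ to $\cV'$ and the entries of $P^T$ are central in the algebra generated by $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the $m$ nonempty atoms according to a fixed order on the sets of indices, with the atom $\{0\}$ first. Let $D_j$ be the union of the first $j$ atoms. The sets $D_1=\{0\},\dots,D_m=V$ are symmetric and have distinct sizes.

Put $k=6d+8$ and $M=k+m+4$. Since $k+2\leq2^d\leq m\leq|V|$, we have $2M+1\leq5|V|$, and so $|T|>2(2M+1)^3$. We can therefore choose $t_1,\dots,t_M\in T$ successively so that:
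\begin{itemize}
\item no $t_i$ is a signed sum of at most three earlier terms, repetitions allowed;
\item both $t_1,\dots,t_k$ and $t_{k+1},\dots,t_{2k}$ are bases of $T$.
\end{itemize}
Indeed, each choice has to avoid at most $(2M+1)^3$ points and one hyperplane. Put $D(\pm t_i)=\{0\}$ for $i\leq k$, put $D(\pm t_{k+j})=D_{j+1}$ for $1\leq j\leq m-2$, and put $D(\pm t_i)=V$ for the last six indices. The connection set of $X(\cV)$ is
\[
S=\bigcup_{\tau\in\{\pm t_i\}}D(\tau)\times\{\tau\}.
\]
It generates $V\times T$. Assertion (1) holds because $P^V$ links each $D_j$ to $D_j'$.

For (2), call a set \emph{linked} if $P$ links it to its primed counterpart. A nonzero $t\in T$ has at most five ordered representations $t=\tau+\tau'$ with $\tau,\tau'\in\{\pm t_i\}$. Indeed, at most one has $\tau=\tau'$. The others use two distinct indices, and the largest index occurring in any of them must occur in all of them. Hence $1_S*1_S\leq5|V|$ outside $V\times0$, whereas $1_S*1_S\geq6|V|$ on $V\times0$. So $V\times0$ is linked.

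The function $1_{V\times0}*1_S$ equals $|D(\tau)|$ on $V\times\{\tau\}$. Taking its level sets and intersecting them with $S$, we see that the sets
\[
V\times\{\pm t_{k+j}\},\qquad D_{j+1}\times\{\pm t_{k+j}\},\qquad 0\times\{\pm t_1,\dots,\pm t_k\}
\]
are linked. By taking supports of convolutions, so are $0\times T$ and all $D_j\times T$, and hence all $V_i\times T$. By Lemma~\ref{lem:linked}(2), the sums
\[
P^V_{vv'}=\sum_{t'}P_{(v,t),(v',t')},\qquad P^T_{tt'}=\sum_{v'}P_{(v,t),(v',t')}
\]
do not depend on $t$ and on $v$, respectively. They form magic unitaries, and $P^V$ links $\cV$ to $\cV'$. Both sums lie in the span of the row $(v,t)$, so they commute, and their product is $P_{(v,t),(v',t')}$.

The same argument, applied to the basis $t_{k+1},\dots,t_{2k}$, splits $P^T$ into $k$ mutually commuting quantum automorphisms of the $p$-cycle. Each of these has commuting entries, by \cite{Wan} for $p\leq3$ and by \cite{Ban} for $p\geq5$.
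\end{proof}

Now let $\cR=(A,B,R)$ be a commutation system with $\dim A=\dim B=d\geq6$. Put $U=A^*$ and $V=U\times B$. Let $\cV(\cR)$ be the list consisting of $0$ and the subspaces
\[
a^{\perp}\times0\ \ (a\in A),\qquad U\times\ker\xi\ \ (\xi\in B^*),\qquad a^{\perp}\times\langle b\rangle\ \ ((a,b)\in R).
\]
The second family makes this list admissible. We write $X(\cR)$ for its graph, which is a Cayley graph of $\F^{8d+8}$.

Suppose that $\alpha$ is a solution of $\cR$ by unitaries, with spectral decomposition $\alpha_x(a)=\sum_{u\in U}\omega^{u(a)}e_x(u)$. Then
\begin{equation}\label{eq:magic}
P^{\alpha}_{(u,x),(u',x')}=\delta_{xx'}\,e_x(u'-u)
\end{equation}
is a magic unitary, and it links $\cV(\cR)$ to itself by Lemma~\ref{lem:linked}(1). Indeed, it fixes the coordinate in $B$, and $e_x(u_1)e_y(u_2)=0$ whenever $\alpha_x(a)=\alpha_y(a)$ and $u_1(a)\neq u_2(a)$.

Conversely, suppose that $P^V$ links $\cV(\cR)$ to itself. For $v\in V$, put
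\begin{equation}\label{eq:observables}
F_v(a)=\sum_{u',x'}\omega^{u'(a)}P^V_{v,(u',x')},\qquad
\Xi_v(\xi)=\sum_{u',x'}\omega^{\xi(x')}P^V_{v,(u',x')}.
\end{equation}
For fixed $v$, these are commuting unitary representations of $A$ and $B^*$, and they generate the same algebra as the row $v$. By Lemma~\ref{lem:linked}(2), the family $x\mapsto F_{(u,x)}$ is a solution of $\cR$ for each $u\in U$.

\begin{proposition}\label{prop:graph}
Let $X=X(\cR)$.
\begin{enumerate}
\item The algebra $\Cs(\Gamma(\cR))$ embeds in $\mathrm{C}(\Qut(X))$.
\item If every solution of $\cR$ by unitaries on a Hilbert space $\mathcal{H}$ is constant, then every representation of $\mathrm{C}(\Qut(X))$ on $\mathcal{H}$ has commutative image.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:decolour}(2) to the universal magic unitary. The solution $x\mapsto F_{(0,x)}$ gives a homomorphism $\Cs(\Gamma(\cR))\to\mathrm{C}(\Qut(X))$. It has a left inverse, defined by $P^{\alpha}\otimes1$ for the universal solution $\alpha$. This proves (1).

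For (2), it is enough to show that the entries of $P^V$ commute on $\mathcal{H}$. By hypothesis, $F_{(u,x)}$ does not depend on $x$. By Lemma~\ref{lem:linked}(2), the operator $F_{(u,x)}(a)$ then depends only on $a$ and $u(a)$, and $\Xi_{(u,x)}(\xi)$ depends only on $\xi$ and $\xi(x)$.

It follows that $F_v(a)$ and $\Xi_{v'}(\xi)$ can always be read off a common row, so they commute. The same holds for $F_v(a)$ and $F_{v'}(a')$ when $a$ and $a'$ are linearly independent. If $a\neq0$ and $a'\in\langle a\rangle$, then $a'$ is a sum of two vectors outside $\langle a\rangle$, so these operators commute in this case too. The argument for $\Xi$ is identical.
\end{proof}

\section{Punctured cube complexes}\label{sec:cubes}

In this section we develop our tool for constructing solutions. Let $Z=\langle J\rangle$ be cyclic of order $p$. A \emph{$Z$-group} is a group containing $Z$ as a central subgroup.

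\begin{definition}
A \emph{connection} on a simplicial complex $K$ assigns to each oriented edge an element $g(u,v)$ of a $Z$-group, in such a way that $g(v,u)=g(u,v)^{-1}$ and
\[
g(u,v)g(v,w)=J^{c(u,v,w)}g(u,w)
\]
for every triangle. The $2$-cocycle $c$ is its \emph{curvature}. The product of $g$ along an edge loop is the \emph{holonomy} of the loop. The connection is \emph{faithful} if only null-homotopic loops have holonomy in $Z$. A $2$-cocycle is \emph{aspherical} if it vanishes on $\pi_2(K)$.
\end{definition}

We put $g(u,u)=1$. Modulo $Z$, the holonomy of a loop depends only on its homotopy class.

\begin{lemma}\label{lem:hopf}
Let $K$ be connected. The curvature of a connection on $K$ is aspherical, and every aspherical cocycle is the curvature of a faithful connection.
\end{lemma}

\begin{proof}
On the universal cover, a connection has the form $\varphi(u)^{-1}\varphi(v)J^{\beta(u,v)}$. So its curvature pulls back to the coboundary of $\beta$.

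Conversely, let $c$ be aspherical. By Hopf's exact sequence
\[
H^2(\pi_1(K);\F)\to H^2(K;\F)\to\mathrm{Hom}(\pi_2(K),\F),
\]
its class comes from a central extension $H$ of $\pi_1(K)$ by $Z$. Label the edges by elements of $\pi_1(K)$ using a spanning tree, and lift the labels to $H$. This gives a faithful connection whose curvature is cohomologous to $c$. Changing the lifts makes the curvature equal to $c$.
\end{proof}

Let $K$ be a finite connected flag complex. A \emph{frame} for $K$ is a vector space $C$, spanned by vectors indexed by the vertices of $K$, together with a linear form $h$ on $C$. We denote the vectors by the vertices themselves. We require that $h(v)=1$ for every vertex, and that the vertices in the union of any three simplices be linearly independent. In the \emph{free frame}, the vertices form a basis.

For a simplex $\sigma$, possibly empty, let $C_\sigma$ be the span of its vertices. Put $E=\ker h$ and $E_\sigma=E\cap C_\sigma$. Let $\cP$ be the set of all cosets $x+C_\sigma$, ordered by inclusion. We call $\sigma$ the \emph{type} of $x+C_\sigma$, and we identify cosets of empty type with points. Let $\cP^\circ$ be obtained from $\cP$ by removing the points $y\notin E$. We identify posets with their order complexes. The link $K_y$ of a removed point $y$ is a copy of the barycentric subdivision of $K$.

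Let $m$ be a connection on $\cP^\circ$, and let $x,x'\in E$ lie in a common coset $Q$. The class
\[
\overline{m}(x,x')=m(x,Q)m(Q,x')Z
\]
does not depend on $Q$, because there is a smallest coset containing $x$ and $x'$.

\begin{lemma}\label{lem:punctured}
Let $\kappa$ be a $2$-cocycle on $\cP^\circ$ whose restriction to every $K_y$ is aspherical. Then $\kappa$ is the curvature of a connection $m$ with the following property. If $v_0,\dots,v_n=v_0$ is an edge loop in $K$ and
\begin{equation}\label{eq:loop}
\prod_{j=1}^n\overline{m}(v_{j-1}-v_0,\,v_j-v_0)=1,
\end{equation}
then the loop is null-homotopic.
\end{lemma}

\begin{proof}
The intervals of $\cP$ are Boolean lattices, so $\cP$ is a subdivision of a connected cube complex. The cubical link of a vertex of type $\sigma$ is the join of the link of $\sigma$ in $K$ with $|\sigma|$ discrete sets of size $p$. In particular it is flag. Since the $K_y$ are connected, so is $\cP^\circ$.

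Let $\Omega^\circ$ be the universal cover of $\cP^\circ$. Form $\Omega$ by attaching a cone to each component of the preimage of each $K_y$. Then $\Omega$ is simply connected, and it covers $\cP$ with branching only at the cone points. The cubes of $\cP$ lift, so $\Omega$ is a cube complex. Its links are links of $\cP$ or coverings of $K$, hence flag. By Gromov's criterion \cite[II.5.20]{BH}, the complex $\Omega$ is $\mathrm{CAT}(0)$, and so contractible.

Geodesic projection towards a cone point retracts $\Omega^\circ$ onto the base of that cone. Each base is therefore simply connected. Equivalently, $\pi_1(K_y)\to\pi_1(\cP^\circ)$ is injective. Since $H_2(\Omega;\mathbb{Z})=0$, the exact sequence of the pair $(\Omega,\Omega^\circ)$ shows that $H_2(\Omega^\circ;\mathbb{Z})$ is generated by the second homology groups of the bases. Thus $\kappa$ is aspherical, and Lemma~\ref{lem:hopf} gives a faithful connection $m$.

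Put $y=-v_0$, which is a removed point. The product in \eqref{eq:loop} is the holonomy, modulo $Z$, of the loop through the points $y+v_j$ and the cosets $y+C_{\{v_{j-1},v_j\}}$. Replacing each point $y+v_j$ by the coset $y+C_{\{v_j\}}$ is a homotopy, and it gives the original loop inside $K_y$. The last assertion follows.
\end{proof}

For a $2$-cocycle $c$ on $K$, let $\Sigma(K,c)$ be the group with the following presentation. The generators are a central element $J$ and one element $f(u,v)=f(v,u)^{-1}$ for each oriented edge. The relations say that all generators have trivial $p$-th power, that the generators belonging to a common simplex commute, and that
\[
f(u,v)f(v,w)=J^{c(u,v,w)}f(u,w)
\]
for every triangle.

\begin{proposition}\label{prop:rectify}
Let $K$ be a finite connected flag complex and let $c$ be aspherical. Then $J\neq1$ in $\Sigma(K,c)$, and $f$ is a faithful connection.
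\end{proposition}

\begin{proof}
We use the free frame. A $1$-cycle $\gamma$ contained in a simplex bounds a $2$-chain in that simplex. Let $c[\gamma]$ be the value of $c$ on this chain; it depends only on $\gamma$.

Choose $x_Q\in Q\cap E$ for each $Q\in\cP^\circ$. For $Q\subset Q'$, choose a $1$-chain $\gamma_{QQ'}$ in the type of $Q'$ with $\partial\gamma_{QQ'}=x_{Q'}-x_Q$. Then
\[
\kappa(Q_0,Q_1,Q_2)=c[\gamma_{Q_0Q_1}+\gamma_{Q_1Q_2}-\gamma_{Q_0Q_2}],\qquad Q_0\subset Q_1\subset Q_2,
\]
is a cocycle on $\cP^\circ$. Changing the chains alters it by a coboundary. Replacing $x_Q$ by $x_Q+\partial\eta_Q$ and $\gamma_{QQ'}$ by $\gamma_{QQ'}+\eta_{Q'}-\eta_Q$, where $\eta_Q$ is a chain in the type of $Q$, does not alter it. So its class is independent of all choices.

To compute this class on $K_y$, pick a vertex $v_\sigma$ in each nonempty simplex $\sigma$. Use the points $y-h(y)v_\sigma$ and the chains $-h(y)[v_\sigma,v_{\sigma'}]$. Then $\kappa$ is the pullback of $-h(y)c$ under the simplicial map $\sigma\mapsto v_\sigma$, so it is aspherical on $K_y$. Let $m$ be the connection given by Lemma~\ref{lem:punctured}, with values in a $Z$-group $H$.

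Let $x\in E$, and let $\gamma$ be a $1$-chain in a nonempty simplex $\sigma$. Put $x'=x+\partial\gamma$ and $Q=x+C_\sigma$, and define
\[
\mu(x,\gamma)=m(x,Q)\,m(Q,x')\,J^{c[\gamma-\gamma_{xQ}+\gamma_{x'Q}]}.
\]
If $Q$ is replaced by a larger coset $Q'$, the product of the first two factors is multiplied by $J^{\kappa(x',Q,Q')-\kappa(x,Q,Q')}$, and the third factor by the inverse of this element. So $\mu(x,\gamma)$ does not depend on $\sigma$. For chains in a common simplex we have
\[
\mu(x,\gamma+\gamma')=\mu(x,\gamma)\,\mu(x+\partial\gamma,\gamma'),
\]
and $\mu(x,\gamma)=J^{c[\gamma]}$ when $\gamma$ is a cycle. Hence the formulas
\[
(x,k)\cdot f(u,v)=\bigl(x+v-u,\,k\,\mu(x,[u,v])\bigr),\qquad (x,k)\cdot J=(x,kJ)
\]
define a right action of $\Sigma(K,c)$ on $E\times H$. It shows that $J\neq1$. If the holonomy of $f$ along a loop lies in $Z$, then applying it to $(0,1)$ gives \eqref{eq:loop}. So the loop is null-homotopic.
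\end{proof}

For a simplex $\sigma$, let $\Sigma_\sigma$ be the abelian subgroup generated by $J$ and the $f(u,v)$ with $u,v\in\sigma$. The map $f(u,v)\mapsto v-u$ identifies $\Sigma_\sigma/Z$ with the space $E_\sigma$ of the free frame. The \emph{weight} of an element of $\Sigma_\sigma$ is the number of nonzero coordinates of its image. The next proposition, proved in Appendix~\ref{app}, allows us to impose further relations of large weight.

\begin{proposition}\label{prop:filling}
For every integer $\theta\geq1$ there is an integer $\ell(\theta)\geq1$ with the following property. Let $K$ and $c$ be as in Proposition~\textup{\ref{prop:rectify}}. Let $\mathcal{S}$ be a family of nonempty simplices such that, for each $\sigma\in\mathcal{S}$, every vertex outside $\sigma$ has at most $\theta$ neighbours in $\sigma$. For $\sigma\in\mathcal{S}$, let $N_\sigma\subseteq\Sigma_\sigma$ be a subgroup whose nontrivial elements have weight at least $\ell(\theta)$. Then the normal closure of the groups $N_\sigma$ in $\Sigma(K,c)$ contains neither $J$ nor a copy of $\mathbb{Z}^2$.
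\end{proposition}

\section{The word problem and commutation systems}\label{sec:word}

In this section we fix a finite presentation of a group $G$ and a word $w$. Put
\[
G_1=(G*\langle s\rangle)\wr\mathbb{Z}/2\mathbb{Z},\qquad w_1=[w,s],\qquad w_2=[y,w_1]\in G_1*\langle y\rangle.
\]
Here $s$ and $y$ have infinite order, and $G*\langle s\rangle$ is regarded as the first factor of the base of $G_1$. If $1\neq g\in G$, then $[g,s]$ has infinite order. Together with its conjugate in the second factor, it generates $\mathbb{Z}^2$. Thus a normal subgroup of $G_1$ that contains no $\mathbb{Z}^2$ meets $G$ trivially.

\begin{lemma}\label{lem:complex}
One can compute a finite connected flag $2$-complex $L$ and a triangle $t_0$ of $L$ with the following properties.
\begin{enumerate}
\item Every vertex lies in at most $\Delta$ simplices, where $\Delta$ is an absolute constant.
\item The complement $L_0$ of the interior of $t_0$ has fundamental group $G_1*\langle y\rangle$, and the boundary of $t_0$ represents $w_2$ up to conjugation and inversion.
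\item If $w\neq1$, then $G_1$ embeds in $\pi_1(L)$ and the indicator cochain of $t_0$ is aspherical.
\end{enumerate}
\end{lemma}

\begin{proof}
By adding generators, present $G_1*\langle y\rangle$ so that $w_2$ is a generator and all relators have length at most three. Append $w_2$ as a last relator, and let $n$ be the number of relators. Let $\Theta$ be a path with a circle of three edges attached at each vertex, one circle for each generator. Each relator is represented by a closed path that uses every edge of $\Theta$ at most six times.

Attach a polygon to $\Theta\times[0,n]$ along the $j$-th of these paths, placed at level $j$. Triangulate the squares by diagonals and the polygons by zigzags. The number of corners at a vertex is then bounded. Let $L$ be the second barycentric subdivision, and let $t_0$ be a triangle in the interior of the last polygon. This gives (1) and (2).

If $w\neq1$, then $w_1$ has infinite order. Form the HNN extension of $G_1\times Z$ with stable letter $y$ and relations $yw_1y^{-1}=Jw_1$ and $yJy^{-1}=J$. It is a $Z$-group containing $G_1\times Z$, and its quotient by $Z$ is $\pi_1(L)$. The natural map from $\pi_1(L_0)$ to this group defines a connection on $L$ whose curvature is plus or minus the indicator of $t_0$. Now (3) follows from Lemma~\ref{lem:hopf}.
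\end{proof}

We let $p_0(G,w)$ be the number of nonempty simplices of $L$.

\begin{proposition}\label{prop:conditional}
One can compute a commutation system $\cR=(A,B,R)$, a decomposition $A=A'\oplus\langle a_0\rangle$ with $a_0\neq0$, a nonzero $b_0\in B$ and a homomorphism $\iota:G\to\Gamma(\cR)$ such that the following hold.
\begin{enumerate}
\item The commutator $[a_0,b_0]$ lies in the normal closure of $\iota(w)$ in $\Lambda(\cR)$.
\item Suppose that $w\neq1$. Then for every function $\psi:B\to\F$ there is a solution $\alpha$ in a $Z$-group with $\alpha_x(a_0)=J^{\psi(x)}$ for all $x$. For $\psi=0$, it can be chosen so that its composite with $\iota$ is injective.
\item If $p\geq p_0(G,w)$, then $\dim A$ and $\dim B$ are at most an absolute constant.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The system.} Let $A_1$ be the space of formal linear combinations of the nonempty simplices of $L$ whose coefficients sum to zero. If $p<p_0$, let $C$ be the free frame of $L$ and put $N=0$.

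If $p\geq p_0$, label the simplices by distinct elements $i_\sigma\in\F$. Let $C$ be the frame given by $v\mapsto(1,i_v,\dots,i_v^8)$, with $h$ the first coordinate. Put $\ell=\ell(\Delta)$, and let $N\subseteq A_1$ be the kernel of $\sigma\mapsto(1,i_\sigma,\dots,i_\sigma^{\ell-1})$. By the Vandermonde determinant, any nine vertices are independent in $C$, and every nonzero vector of $N$ has more than $\ell$ nonzero coefficients.

In both cases put $B=\ker h$, $A'=A_1/N$ and $A=A'\oplus\langle a_0\rangle$. This gives (3). Orient the edges of $L$, so that each edge $e$ has a boundary $\partial e\in B$. Fix an edge $e_0$ of $t_0$, and put $b_0=\partial e_0$. Let $R$ consist of the pair $(e_0-t_0-a_0,\,b_0)$ and the pairs
\[
(e-t,\,\partial e),\qquad e\text{ an edge of a triangle }t,\quad(e,t)\neq(e_0,t_0).
\]

\emph{Proof of \textup{(1)}.} Let $\alpha$ be the universal solution. Fix a vertex $o$ of $L$. Put $x_v=v-o\in B$ for each vertex $v$, and put $Y_\sigma(x)=\alpha_x(\sigma-o)$. Label an edge $e$ from $u$ to $v$ by
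\begin{equation}\label{eq:label}
\lambda(u,v)=Y_e(x_u)Y_e(x_v)^{-1}.
\end{equation}
If $e$ lies in a triangle $t$, then
\[
Y_t(x_u)Y_t(x_v)^{-1}=Y_e(x_u)\,\alpha_{x_u}(e-t)^{-1}\alpha_{x_v}(e-t)\,Y_e(x_v)^{-1}.
\]
The left-hand sides telescope around $t$. The middle factor $\alpha_{x_u}(e-t)^{-1}\alpha_{x_v}(e-t)$ is trivial unless $(e,t)=(e_0,t_0)$. In that case it is conjugate to $\alpha_{x_u}(a_0)^{-1}\alpha_{x_v}(a_0)$, and hence to $[a_0,b_0]^{\pm1}$. So $\lambda$ defines a homomorphism $\pi_1(L_0)\to\Gamma(\cR)$ that sends $w_2$ to a conjugate of $[a_0,b_0]^{\pm1}$. Let $\iota$ be its restriction to $G$. Since $w_2$ lies in the normal closure of $w$, we obtain (1).

For (2), assume that $w\neq1$ and fix $\psi$. We shall use Section~\ref{sec:cubes} twice.

\emph{A connection on cosets.} Consider the poset $\cP^\circ$ of $L$ and $C$. For a chain $Q_0\subset Q_1\subset Q_2$ in which $Q_1,Q_2$ have types $e_0,t_0$, put $\kappa(Q_0,Q_1,Q_2)=\psi(x)$, where $x$ is the unique point of $Q_0\cap B$. Put $\kappa=0$ on all other chains. A chain of four cosets consists of a point and cosets of vertex, edge and triangle type. On it, the coboundary of $\kappa$ is $0$ or $\psi(x)-\psi(x)$, so $\kappa$ is a cocycle.

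On the link of a removed point, $\kappa$ is supported in $t_0$. There it is cohomologous to a multiple of the indicator of $t_0$, hence aspherical. Let $m$ be the connection given by Lemma~\ref{lem:punctured}.

\emph{A second complex.} Let $K$ be the flag complex whose vertices are the cosets of nonempty type, two of them being adjacent when they share a point of $B$. For $x\in B$, the cosets containing $x$ form a simplex $S_x$. The simplices $S_x$ and $S_{x+\partial e}$ share a vertex, so $K$ is connected. For $Q,Q'\in S_x$, put
\[
k_x(Q,Q')=m(Q,x)\,m(x,Q').
\]
Modulo $Z$, this equals $m(Q,Q\cap Q')\,m(Q\cap Q',Q')$, which does not involve $x$. If $Q_e\subset Q_t$ have types $e\subset t$, then
\begin{equation}\label{eq:k}
k_x(Q_t,Q_e)=J^{\kappa(x,Q_e,Q_t)}\,m(Q_t,Q_e).
\end{equation}

For each edge $\{Q,Q'\}$ of $K$, choose one common point $x\in B$ and put $g(Q,Q')=k_x(Q,Q')$. We claim that $g$ is a connection. Consider a triangle of $K$, with chosen points $x,x',x''$. Modulo $Z$, the product of $g$ around it is conjugate to
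\[
\overline{m}(x,x')\,\overline{m}(x',x'')\,\overline{m}(x'',x).
\]
The three differences $x'-x$, $x''-x'$ and $x-x''$ are supported on simplices of $L$, and their sum is zero. By the frame condition, a vertex in one support lies in at least two. So any two vertices in the union of the supports lie in a common support. As $L$ is flag, this union is a simplex. Thus $x,x',x''$ lie in one coset, and the displayed product is trivial. This proves the claim.

\emph{The solution.} Let $c$ be the curvature of $g$, and let $\Sigma=\Sigma(K,c)$. By Lemma~\ref{lem:hopf} and Proposition~\ref{prop:rectify}, this is a $Z$-group. For $Q,Q'\in S_x$, put
\[
f_x(Q,Q')=f(Q,Q')\cdot\bigl(g(Q,Q')^{-1}k_x(Q,Q')\bigr),
\]
where the factor in parentheses lies in $Z$. For fixed $x$, these elements commute and have trivial $p$-th power. Moreover $f_x$ has curvature zero on $S_x$, because $k_x$ has curvature zero and $f,g$ have the same curvature. So there is a homomorphism
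\[
\alpha_x:A_1\to\Sigma_{S_x},\qquad\alpha_x(\tau-\sigma)=f_x(x+C_\sigma,\,x+C_\tau).
\]
Put $\alpha_x(a_0)=J^{\psi(x)}$. By \eqref{eq:k}, the equations required by $R$ hold.

It remains to kill $N$, which is only necessary when $p\geq p_0$. Let $Q=q+C_\tau$ be a vertex of $K$ outside $S_x$. If $Q$ is adjacent to $x+C_\sigma$, then $q-x$ lies in $C_\sigma+C_\tau$ but not in $C_\tau$. By the frame condition, its expansion in vertices is the same for all such $\sigma$. So these simplices share a vertex, and there are at most $\Delta$ of them. The simplices $S_x$ are distinct, since the spaces $C_\sigma$ of nonempty type intersect in $0$. The nontrivial elements of $\alpha_x(N)$ have weight more than $\ell$. By Proposition~\ref{prop:filling}, the normal closure $\mathcal{N}$ of all the $\alpha_x(N)$ contains neither $J$ nor $\mathbb{Z}^2$. Therefore $\alpha$ descends to the required solution in the $Z$-group $\Sigma/\mathcal{N}$.

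\emph{Injectivity.} The labels \eqref{eq:label} define a homomorphism $G_1\to\Sigma$. Suppose that it kills the class of a loop $v_0,\dots,v_n$ based at $o$. Modulo $Z$, the product of the labels is the holonomy of $f$ along the loop in $K$ through the cosets $x_{v_j}+C_{\{o\}}$ and $x_{v_j}+C_{\{v_j,v_{j+1}\}}$. Since $f$ is faithful, this loop is null-homotopic, so its $g$-holonomy lies in $Z$. Modulo $Z$, that holonomy is conjugate to the product in \eqref{eq:loop}. Hence the original loop is null-homotopic in $L$.

By Lemma~\ref{lem:complex}(3), the map $G_1\to\Sigma$ is therefore injective. The kernel of $G_1\to\Sigma/\mathcal{N}$ then contains no $\mathbb{Z}^2$, so it meets $G$ trivially.
\end{proof}

When $w=1$, the system just constructed still has nonconstant solutions. We now assemble many copies of it, so that they all collapse together.

\begin{proposition}\label{prop:collapse}
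One can compute a commutation system $\widehat{\cR}=(\widehat{A},\widehat{B},\widehat{R})$ with $\dim\widehat{A}=\dim\widehat{B}=d\geq6$, and finitely many homomorphisms $\iota_\nu:G\to\Gamma(\widehat{\cR})$, such that:
\begin{enumerate}
\item the quotient of $\Lambda(\widehat{\cR})$ by the normal closure of the elements $\iota_\nu(w)$ is abelian;
\item if $w\neq1$, then every $\iota_\nu$ is injective;
\item if $p\geq p_0(G,w)$, then $d$ equals an absolute constant $d_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: one piece.} Start with the system of Proposition~\ref{prop:conditional} and add a new direction $z$:
\[
\cR_0=\bigl(A,\ B\oplus\langle z\rangle,\ R\cup\{(a_0,b_0+z)\}\bigr).
\]
Then $[a_0,z]$ lies in the normal closure of $\iota(w)$.

Suppose that $w\neq1$. Let $\psi$ be a function on $B\oplus\langle z\rangle$ that is invariant under $b_0+z$. On each coset of $B$, take a solution of $\cR$ for the restriction of $\psi$, and form the central product of the target groups. This gives a solution of $\cR_0$ with $\alpha_x(a_0)=J^{\psi(x)}$. Taking $\psi=0$ shows that $G$ embeds in $\Gamma(\cR_0)$. We claim also that, in $\Lambda(\cR_0)$,
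\begin{equation}\label{eq:short}
a_1z_1\cdots a_kz_k\neq1\qquad\text{for }1\leq k\leq3,\quad 0\neq a_i\in A,\quad 0\neq z_i\in\langle z\rangle.
\end{equation}

We may assume that $\sum z_i=0$. The word is then $\alpha_{x_1}(a_1)\cdots\alpha_{x_k}(a_k)$, where the points $x_i=z_1+\dots+z_{i-1}$ are distinct. If all $a_i$ lie in $\langle a_0\rangle$, a suitable $\psi$ makes this product a nontrivial power of $J$, because $\psi$ can be arbitrary on $\langle z\rangle$. Otherwise, choose $i$ and $\chi\in A^*$ with $\chi(a_0)=0$ and $\chi(a_i)\neq0$. Multiplying a solution by $J^{\chi}$ on the single coset $x_i+B$ gives another solution, and it changes the value of the product. This proves \eqref{eq:short}.

\emph{Step 2: many pieces.} Let $D$ bound the dimensions of $A$ and $B\oplus\langle z\rangle$. If $p\geq p_0$, we take $D$ to be an absolute constant. Let $d\geq6$ be the least integer with $2^{d-1-3D}>d^4$. This gives (3).

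Put $\widehat{A}=\widehat{B}=\F^d$, and let $\epsilon_1,\dots,\epsilon_d$ be a basis of $\widehat{B}$. For each $\nu=(j,k)$ with $1\leq j,k\leq d$, we embed $A$ in $\widehat{A}$ and $B\oplus\langle z\rangle$ in $\widehat{B}$, sending $z$ to $z_\nu=\epsilon_j$. Write $A_\nu$, $B_\nu$ and $a_\nu$ for the images of $A$, $B$ and $a_0$. We require that:
\begin{itemize}
\item for each $j$, the vectors $a_{(j,1)},\dots,a_{(j,d)}$ form a basis of $\widehat{A}$;
\item any three of the $A_\nu$ are independent;
\item for distinct $\nu,\nu',\nu''$, the sum $B_\nu+B_{\nu'}+B_{\nu''}+\langle z_\nu,z_{\nu'},z_{\nu''}\rangle$ is direct.
\end{itemize}
We choose the images of basis vectors one at a time. Each choice must avoid one hyperplane and at most $d^4$ subspaces of dimension at most $3D$. This is possible by the choice of $d$.

Let $\widehat{R}$ be the union of the images of the pairs of $\cR_0$. Let $\Lambda_\nu$ be the $\nu$-th copy of $\Lambda(\cR_0)$, and let $\iota_\nu$ be the composite $G\to\Lambda_\nu\to\Lambda(\widehat{\cR})$. Once all $\iota_\nu(w)$ are killed, each $\epsilon_j$ commutes with a basis of $\widehat{A}$. This gives (1).

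\emph{Step 3: the pieces embed.} Assume that $w\neq1$. We show that each map $\Lambda_\nu\to\Lambda(\widehat{\cR})$ is injective, which gives (2).

Let $\mathcal{K}$ be the complete bipartite graph on $\widehat{A}\sqcup\widehat{B}$, with edge set $\widehat{A}\times\widehat{B}$. At each corner of a closed path, the two edges differ by an element of $\widehat{A}$ or of $\widehat{B}$. We call this element the \emph{letter} of the corner. Multiplying the letters identifies $\pi_1(\mathcal{K})$ with the kernel of $\widehat{A}*\widehat{B}\to\widehat{A}\times\widehat{B}$.

A \emph{$\nu$-block} is the subgraph spanned by a coset of $A_\nu$ and a coset of $B_\nu\oplus\langle z_\nu\rangle$. Each edge lies in exactly one $\nu$-block. A closed path in a $\nu$-block is \emph{trivial} if the product of its letters is $1$ in $\Lambda_\nu$. The kernel of $\pi_1(\mathcal{K})\to\Lambda(\widehat{\cR})$ is normally generated by the translates of the relators, and these are trivial paths in blocks.

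A nontrivial element of the kernel of some $\Lambda_\nu\to\Lambda(\widehat{\cR})$ dies in $\widehat{A}\times\widehat{B}$, so it is represented by a nontrivial closed path in a block. Van Kampen's lemma then gives a \emph{bad map}. By this we mean a finite connected graph in the sphere, mapped combinatorially to $\mathcal{K}$, with a label $\nu$ on each face, such that each boundary walk lies in a block with that label and exactly one boundary walk is nontrivial. Take a bad map with as few edges as possible. It has three properties.

First, it has no bridge. Deleting a bridge gives two spherical maps, and the walk of the adjacent face is a product of conjugates of two new walks. If that face was nontrivial, one of the new walks is nontrivial, and its map is bad. If that face was trivial, consider the map not containing the nontrivial face. Either it is bad, or both new walks are trivial and the other map is bad.

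Second, the two faces along an edge have different labels. Otherwise they lie in the same block, and erasing the edge gives a smaller bad map.

Third, every letter is nonzero. Otherwise two edges that are consecutive in a face have the same image in $\mathcal{K}$. If their other endpoints are distinct, we fold them together. If not, they cut the sphere into two discs, and we close up the disc containing the nontrivial face by gluing these two edges. In both cases we get a smaller bad map.

Call a corner \emph{special} if it belongs to a face labelled $\nu$ and its letter lies in $\langle z_\nu\rangle\subseteq\widehat{B}$. Give special corners the angle $\pi$, and all other corners the angle $\pi/2$.

The letters around a vertex sum to zero. At a vertex of degree two or three, the labels are pairwise distinct. By Step 2, the letters there cannot lie in $\widehat{A}$, and if they lie in $\widehat{B}$ then all the corners are special. There is no vertex of degree one. So the angles at every vertex sum to at least $2\pi$.

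A trivial face has $k$ letters in $\widehat{A}$ and $k$ letters in $\widehat{B}$, and each of these two families sums to zero. In particular $k\geq2$. If $k\leq3$, then \eqref{eq:short} shows that one letter in $\widehat{B}$ is not special, and hence that at least two are not. So every trivial face has at least four corners of angle $\pi/2$.

For a face $F$, put $\varkappa(F)=2\pi-\sum(\pi-\text{angle})$, the sum being over its corners. Then $\varkappa(F)\leq0$ for the trivial faces, and $\varkappa(F)\leq2\pi$ for the remaining one. But if the map has $n_0$ vertices, $n_1$ edges and $n_2$ faces, then
\[
\sum_F\varkappa(F)\geq2\pi(n_2-n_1+n_0)=4\pi.
\]
This contradiction completes the proof.
\end{proof}

\section{Applications to decision problems}\label{sec:applications}

We can now prove the theorems of the Introduction, with $r=8d_0+8$.

\begin{proof}[Proof of Theorem~\ref{thm:AR}]
Take $X=X(\widehat{\cR})$, a Cayley graph of $\F^{8d+8}$. If $w=1$, then $\Lambda(\widehat{\cR})$ is abelian. All solutions are then constant, so $X$ has no quantum symmetry by Proposition~\ref{prop:graph}(2). If $w\neq1$, then $G$ is a subgroup of $\Gamma(\widehat{\cR})$, and Proposition~\ref{prop:graph}(1) gives
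\[
\Cs(G)\subseteq\Cs(\Gamma(\widehat{\cR}))\subseteq\mathrm{C}(\Qut(X)).
\]
Assertion (3) follows from Proposition~\ref{prop:collapse}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
Fix a finitely presented group $G$ that has unsolvable word problem and contains the free group $F_2$. Given $w$, we use the prescribed prime for the first class, and the least prime $p\geq p_0(G,w)$ for the second.

Let $X$ be the graph of Theorem~\ref{thm:AR}. If $w=1$, then $\Qut(X)$ is a finite group. If $w\neq1$, then $\mathrm{C}(\Qut(X))$ contains $\Cs(F_2)$, which is not exact \cite{Was}. So $\mathrm{C}(\Qut(X))$ is noncommutative, infinite dimensional and not nuclear. In particular $\Qut(X)$ is not coamenable \cite{BMT}. Transmutation does not change the underlying vector space of the Hopf algebra, so it preserves finiteness and infiniteness. This proves (1)--(3).

For (4), take the system $\cR$ of Proposition~\ref{prop:conditional}, and add unused coordinates to make $\dim A=\dim B=d$. Choose $\xi\in B^*$ that vanishes on the new coordinates and satisfies $\xi(b_0)=1$. Let $\cV$ and $\cV'$ be obtained from $\cV(\cR)$ by appending, respectively,
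\[
V_*=a_0^{\perp}\times\langle b_0\rangle\qquad\text{and}\qquad V_*'=\{(u,kb_0):k\in\F,\ u(a_0)=k\}.
\]
We claim that some magic unitary links $\cV$ to $\cV'$ if and only if $w\neq1$.

Suppose that $w\neq1$. Take the solution with $\psi=\xi$, extended trivially to the new coordinates. Represent it on the $\omega$-eigenspace of $J$ in the regular representation of its target group. Then $\alpha_x(a_0)=\omega^{\xi(x)}$. So the nonzero entries in \eqref{eq:magic} satisfy $u'(a_0)=u(a_0)+\xi(x)$, and $P^\alpha$ links $V_*$ to $V_*'$.

Suppose that $w=1$ and that $P^V$ links $\cV$ to $\cV'$. We use the notation \eqref{eq:observables} and put $v=(0,b_0)$. Proposition~\ref{prop:conditional}(1) gives $F_0(a_0)=F_v(a_0)$. The function $(u,x)\mapsto\omega^{u(a_0)-\xi(x)}$ is constant on the cosets of $V_*'$, so
\[
F_0(a_0)\,\Xi_0(\xi)^*=F_v(a_0)\,\Xi_v(\xi)^*.
\]
Hence $\Xi_0(\xi)=\Xi_v(\xi)$. But $v\notin U\times\ker\xi$, so by Lemma~\ref{lem:linked}(1) the spectral projections of these two unitaries for each eigenvalue are orthogonal. They must then all vanish, which is impossible. This proves the claim.

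If $\cV$ and $\cV'$ are similar, we output $X(\cV)$ and $X(\cV')$. If they are not, then $w=1$, and we output two Cayley graphs of $\F^{8d+8}$ with different valencies. By Lemma~\ref{lem:decolour}, the two graphs are quantum isomorphic exactly when $w\neq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invisible}]
Let $G$ be Higman's group \cite{Hig}, which is finitely presented, infinite and has no nontrivial finite quotient. By Malcev's theorem on finitely generated linear groups, its finite dimensional representations are trivial. Let $w\neq1$ in $G$, and let $X=X(\widehat{\cR})$. Since $G$ is not abelian, $X$ has quantum symmetry by Theorem~\ref{thm:AR}.

A finite dimensional representation of $\Lambda(\widehat{\cR})$ kills every $\iota_\nu(w)$, so its image is abelian. By Remark~\ref{rem:solutions}, every finite dimensional solution is constant. The result follows from Proposition~\ref{prop:graph}(2).
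\end{proof}

\appendix
\section{}\label{app}

In this appendix we prove Proposition~\ref{prop:filling}. We use the following result on the projection complexes of Bestvina, Bromberg and Fujiwara \cite{BBF}.

\begin{theorem}[{\cite[Theorem 1.6]{CMM}}]\label{thm:CMM}
For every $\eta>0$ there is a number $L(\eta)>0$ with the following property. Let a group act on a set $\mathbb{Y}$, preserving a family of functions $d_Y:(\mathbb{Y}\setminus\{Y\})^2\to[0,\infty)$, $Y\in\mathbb{Y}$. Suppose that:
\begin{enumerate}
\item each $d_Y$ is symmetric and satisfies the triangle inequality;
\item $\min\{d_Y(X,W),d_X(Y,W)\}\leq\eta$ for distinct $X,Y,W$;
\item for given $X,W$, only finitely many $Y$ satisfy $d_Y(X,W)>\eta$.
\end{enumerate}
For each $Y$, let $N_Y$ be a subgroup of the stabilizer of $Y$, with $gN_Yg^{-1}=N_{gY}$. Suppose that $d_Y(X,gX)\geq L(\eta)$ whenever $X\neq Y$ and $1\neq g\in N_Y$. Then the group generated by all the $N_Y$ is the free product of some of them.
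\end{theorem}

In \cite{CMM} the constant is attached to the projection complex. It is computed from the bounded image constants of that complex, which can be taken to depend only on $\eta$.

\begin{proof}[Proof of Proposition~\ref{prop:filling}]
We use the free frame of $K$, and the complexes $\Omega^\circ\subseteq\Omega$ from the proof of Lemma~\ref{lem:punctured}. Write $\Sigma=\Sigma(K,c)$.

The group $E$ acts on $\cP^\circ$ by translations. The subposet $\{C_\sigma\}$, which is a cone, is a strict fundamental domain, and the stabilizer of $C_\sigma$ is $E_\sigma$. The group of all lifts of translations acts on the simply connected complex $\Omega^\circ$ with the same fundamental domain and the same stabilizers. By \cite[II.12.21]{BH}, it is the direct limit of the groups $E_\sigma$, and this limit is $\Sigma/Z$. Thus $\Sigma$ acts on $\Omega$, and $\Sigma_\sigma$ is the stabilizer of the chosen lift of $C_\sigma$.

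The cosets contained in $C_\sigma$ span a product of $|\sigma|$ stars, each with $p$ leaves. A vertex of type $\rho$ has its coordinate at the centre exactly in the factors indexed by $\rho$. This product lifts to a subcomplex $Y_\sigma$ of $\Omega$, with stabilizer $\Sigma_\sigma$. Its links are full subcomplexes, so it is convex. Let $\mathbb{Y}$ be the set of translates $gY_\sigma$ with $\sigma\in\mathcal{S}$, and put $N_{gY_\sigma}=gN_\sigma g^{-1}$. This is well defined because $\Sigma_\sigma$ is abelian.

Call a vertex of $Y\in\mathbb{Y}$ \emph{deep} if its type has more than $\theta$ elements. By the hypothesis on $\mathcal{S}$, all neighbours of a deep vertex lie in $Y$, and a deep vertex lies in no other member of $\mathbb{Y}$. Let $\pi_Y$ be the nearest point projection to $Y$ in the edge-path metric.

Let $X$ be a convex subcomplex containing no deep vertex of $Y$. Then $\pi_Y(X)$ contains no deep vertex either, since the projection of a vertex outside $Y$ has a neighbour outside $Y$. Being convex in a product of trees, $\pi_Y(X)$ is a product of subtrees. At most $\theta$ of them contain the centre, and the others are single leaves. Hence
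\begin{equation}\label{eq:diam}
\operatorname{diam}\pi_Y(X)\leq2\theta.
\end{equation}
This applies, in particular, to every $X\in\mathbb{Y}\setminus\{Y\}$.

Put $d_Y(X,W)=\operatorname{diam}(\pi_Y(X)\cup\pi_Y(W))$. We check the hypotheses of Theorem~\ref{thm:CMM} with $\eta=6\theta$. Condition (1) is clear.

For (2), take a vertex $w\in W$ and put $x=\pi_X(w)$. If $x\in\pi_X(Y)$, then $d_X(Y,W)\leq4\theta$. Otherwise, a hyperplane crossing $X$ separates $x$ from $\pi_X(Y)$. It then separates both $x$ and $w$ from $Y$. Applying \eqref{eq:diam} to the halfspace containing $x$ and $w$, we get $d_Y(X,W)\leq6\theta$.

For (3), fix vertices $x\in X$ and $w\in W$. If $d_Y(X,W)>6\theta$, then $\pi_Y(x)$ and $\pi_Y(w)$ are more than $2\theta$ apart. By \eqref{eq:diam}, the convex hull of $\{x,w\}$ contains a deep vertex of $Y$. This hull is finite, and a deep vertex determines $Y$.

Finally, let $\ell(\theta)$ be an integer with $\ell(\theta)\geq\theta+L(6\theta)$. A nontrivial $g\in N_Y$ acts on $Y$ as a translation of weight at least $\ell(\theta)$. A vertex of $\pi_Y(X)$ has at most $\theta$ coordinates at a centre, so $g$ moves it by at least $2(\ell(\theta)-\theta)$. Hence $d_Y(X,gX)\geq L(6\theta)$.

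By Theorem~\ref{thm:CMM}, the normal closure of the groups $N_\sigma$ is a free product of finite groups $N_Y$. By Kurosh's theorem, it contains no $\mathbb{Z}^2$. Its centre is trivial unless it is a single $N_Y$. No $N_Y$ contains $J$, because $J$ has weight zero. So the normal closure does not contain $J$.
\end{proof}

\end{document}
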